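# Removing equivariant intersections without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein and Williams showed that, in a metastable range and under a gap condition, one equivariant bordism class decides whether a $G$-map can be deformed off a submanifold. We give a short proof that uses only spaces. An explicit formula turns a null-homotopy of the Pontryagin–Thom collapse into a multivalued solution, and the Freudenthal suspension theorem makes it single-valued.

## 1. The theorem

Let $G$ be a finite group, and let $P$ and $N$ be compact smooth $G$-manifolds, possibly with boundary. Let $Q\subset\operatorname{int}N$ be a closed $G$-submanifold, and let $f\colon P\to N$ be a $G$-map with $f(\partial P)\cap Q=\emptyset$. A *solution* is a $G$-homotopy rel $\partial P$ from $f$ to a map into $N-Q$.

For $K\le G$ and $x\in P^K$, let $p^K(x)$ be the dimension of $P^K$ at $x$. Let $c_K(x)$ be the least codimension of a component of $Q^K$ in the component of $N^K$ containing $f(x)$, or $\infty$ if there is none. In [KW2], $c_K$ is written $f^*(i_Q)_!\operatorname{cd}_K(i_Q)$. The hypotheses, for every $x\in P$ with stabilizer $H=G_x$, are

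$$p^H(x)\le 2c_H(x)-3, \tag{1}$$

$$p^H(x)\le c_K(x)-2\quad\text{for all }K\subsetneq H. \tag{2}$$

Let $E$ be the space of pairs $(x,\lambda)$, where $x\in P$ and $\lambda$ is a path in $N$ from $f(x)$ to $Q$. It carries the virtual bundle $\xi=\tau_N-\tau_Q-\tau_P$. Embed $P$ in an orthogonal representation $V$. Let $\nu_P$ and $\nu_Q$ be the normal bundles of $P\subset V$ and $Q\subset N$, pulled back to $E$. Then $\xi+V=\nu_P\oplus\nu_Q$, and the homotopical bordism group is

$$\Omega_0^G(E;\xi)=\operatorname*{colim}_{V'}\,[S^{V\oplus V'},\Sigma^{V'}\operatorname{Th}(\nu_P\oplus\nu_Q)]^G,$$

where $V'$ runs over the finite-dimensional subrepresentations of a complete universe.

**Theorem 1** ([KW2, Theorem B and Addendum C]). *There is an invariant $\chi_G(f)\in\Omega_0^G(E;\xi)$ which vanishes if a solution exists. Conversely, if $\chi_G(f)=0$ and (1) and (2) hold, then a solution exists.*

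**A misprint.** The arXiv text of Theorem B has $-2$ in place of $-3$ in (1). Its proof and its stated special cases use $-3$. The statement with $-2$ is false for every choice of invariant, as Section 6 shows.

### Previous proofs

For trivial $G$, the theorem goes back to Hatcher and Quinn [HQ]. Their geometric method rests on transversality, which fails equivariantly. Homotopy-theoretic treatments are given in [KW1] and, for coincidences, in [Cr].

The only proof of Theorem 1 that I know is that of [KW2]. It has five ingredients:

1. a stable Euler class after Larmore [La], obtained from the fibrewise Blakers–Massey and Freudenthal theorems;
2. the tom Dieck splitting, to pass from naive to genuine stabilization;
3. the homotopy theory of parametrized genuine $G$-spectra;
4. equivariant fibrewise Poincaré duality, imported from [Hu] or [MS];
5. a complement formula identifying the dual group with bordism.

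The recent account of the fixed point case in [Kü] also goes through parametrized spectra and duality.

### What is new

The proof below needs no spectra, model categories, splitting theorem or duality theorem. The main observation is that we never have to know that two obstruction groups are isomorphic. We only have to turn one null-homotopy into another, and formula (3) does this directly. A single connectivity lemma then accounts for both (1) and (2).

The proof occupies Sections 2–4 and includes the case with boundary. Section 5 deduces the cohomological Theorem A of [KW2] and notes that the proof also works for compact Lie groups.

Several ideas are classical. The difference $u-x$ in (3) is the one underlying Atiyah's duality map [At]. The fixed-point argument in Lemma 4 is the standard one for equivariant suspension theorems (see [Ad]). The topology on joins is Milnor's [Mi].

Besides elementary homotopy theory, we use the following facts.

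* **Smooth actions.** A compact smooth $G$-manifold embeds in a representation as an equivariant neighbourhood retract. Invariant tubular neighbourhoods and collars exist and are unique up to isotopy [Br, Ch. VI]. The manifold is a finite $G$-CW complex with its boundary as a subcomplex [Il].
* **General position.** The inclusion of the complement of a closed submanifold of codimension $\ge c$ is $(c-1)$-connected.
* **Freudenthal's theorem** [Ha, Cor. 4.24]. If $F$ is an $m$-connected based CW complex with $m\ge0$, then $\Sigma^nF$ is $(m+n)$-connected and $F\to\Omega^n\Sigma^nF$ is $(2m+1)$-connected.

A map is *$k$-connected* if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

## 2. The invariant

Let $U\subset V$ be a closed normal disc bundle of $P$, with projection $r\colon U\to P$. Let $B$ be a closed invariant tubular neighbourhood of $Q$ that misses $f(\partial P)$. Choose invariant continuous functions $\alpha\colon U\to[0,1]$ and $\beta\colon N\to[0,1]$ such that

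* $\alpha=1$ on $P$, and $\alpha$ vanishes exactly on the normal sphere bundle;
* $\beta=1$ on $Q$, and $\beta$ vanishes exactly outside $\operatorname{int}B$.

Put

$$A=\{(u,\lambda): u\in U,\ r(u)\notin\partial P,\ \lambda\text{ a path in $N$ from $f(r(u))$ to }B\},$$

$$\theta(u,\lambda)=\alpha(u)\,\beta(\lambda(1)),\qquad T=A/\theta^{-1}(0).$$

Thus $\theta$ is a function on $T$ that vanishes only at the base point $*$.

The space $T$ is a model for $\operatorname{Th}(\nu_P\oplus\nu_Q)$. Indeed, appending radial paths in $B$ gives a $G$-homotopy equivalence between $(A,\theta^{-1}(0))$ and the disc and sphere bundle pair of $\nu_P\oplus\nu_Q$ over $E|_{\operatorname{int}P}$. A collar shows that $E|_{\operatorname{int}P}\subset E$ is a $G$-homotopy equivalence.

We agree that a symbol $(u,\lambda)$ which does not define a point of $A$ denotes $*$. The Pontryagin–Thom collapse is

$$\kappa_f\colon S^V\to T,\qquad v\mapsto\bigl(v,\ \text{the constant path at }f(r(v))\bigr).$$

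It is continuous because it sends the frontier of the compact set $(fr)^{-1}(B)$ to $*$. Define $\chi_G(f)$ to be its class.

Replacing $V,U$ by $V\oplus V'$, $U\times D(V')$ suspends $T$ and $\kappa_f$. This has two consequences. First, the class is independent of the choices, since any two embeddings of $P$ become isotopic after enlarging $V$. Second, **if $\chi_G(f)=0$, we may choose $V$ so that $\kappa_f$ itself is $G$-null-homotopic.**

Let $f_s$ be a $G$-homotopy rel $\partial P$ with $f_0=f$. The maps

$$v\mapsto\bigl(v,\ t\mapsto f_{st}(r(v))\bigr),\qquad 0\le s\le1,$$

deform $\kappa_f$ to $\kappa_{f_1}$ with the tracks of the homotopy prefixed to its paths. So the isomorphism of bordism groups induced by the homotopy carries $\chi_G(f_1)$ to $\chi_G(f)$. This is invariance in the sense of [KW2].

If $f_1$ misses $Q$, we can push it radially out of $\operatorname{int}B$, and then $\kappa_{f_1}$ is constant. This proves the first assertion of Theorem 1.

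## 3. From a null-homotopy to a multivalued solution

Let $Y$ be the space of pairs $(x,\lambda)$, where $x\in P$ and $\lambda$ is a path in $N$ from $f(x)$ to $N-Q$. Let $\pi\colon Y\to P$ be the projection, with fibres $Y_x$. This path fibration has the $H$-equivariant homotopy lifting property for every $H\le G$. If $f(x)\notin Q$, write $y_0(x)\in Y_x$ for the constant path. A solution is the same as a $G$-section of $\pi$ equal to $y_0$ on $\partial P$.

**Definition.** Let $W$ be an orthogonal representation with $W^G\ne0$, unit disc $D$ and unit sphere $S$. A *$W$-solution* is a pair of $G$-maps

$$\phi\colon P\times D\to D,\qquad \ell\colon\{(x,w):|\phi(x,w)|<1\}\to Y$$

such that

* $\phi(x,w)=w$ whenever $w\in S$ or $x\in\partial P$;
* $\ell(x,w)\in Y_x$, and $\ell(x,w)=y_0(x)$ whenever $x\in\partial P$.

We call $\ell(x,w)$ the *label* of $(x,w)$. Instead of one point of $Y_x$, a $W$-solution provides one for each zero of the degree-one map $\phi(x,\cdot)$.

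**Proposition 2.** *If $\chi_G(f)=0$, then there is a $W$-solution for some $W$. No dimension hypothesis is needed.*

*Proof.* Choose $V$ so that $\kappa_f$ is $G$-null-homotopic. Regard $S^V$ as a large ball modulo its boundary, and rescale. We may then assume that $U\subset\{|v|<\frac14\}$ and that there is a $G$-homotopy $h_t\colon V\to T$, $t\ge0$, with

$$h_0=\kappa_f,\qquad h_t(v)=*\quad\text{if }|v|\ge\tfrac14\text{ or }t\ge\tfrac12 .$$

Let $W=V\oplus\mathbb R$. For $x\in P$ and $w=(v,t)\in D$, define $u\in V$ and $a\ge0$ by

$$\begin{aligned}
(u,\lambda)&=h_t(x+v), & a&=\theta(h_t(x+v)) &&\text{if }t\ge0,\\
u&=x+v, & a&=\theta(h_0(x+v))-t &&\text{if }t\le0,
\end{aligned}$$

and put

$$\boxed{\ \Phi(x,w)=\bigl(a\,(u-x),\ \tfrac12-a\bigr)\in W.\ } \tag{3}$$

Where $h_t(x+v)=*$ in the first line, $u$ is undefined but $a=0$, and we set $\Phi=(0,\frac12)$. This is continuous because $U$ is bounded. The two definitions of $\Phi$ agree at $t=0$, so $\Phi$ is a $G$-map $P\times D\to W$. It has two properties.

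*(a) For $w\in S$, the segment from $\Phi(x,w)$ to $w$ misses $0$.*

If $w\in S$ and $t\ge0$, then $t\ge\frac12$ or $|v|\ge\frac12$, so $a=0$. Hence $\Phi=(av,\frac12-a)$ on all of $P\times S$. If $v\ne0$, then $\Phi\ne0$, and every other point of the segment has a positive multiple of $v$ as its first coordinate. If $v=0$, then either $t=1$ and $a=0$, or $t=-1$ and $a\ge1$. In both cases $\frac12-a$ has the sign of $t$.

*(b) The zeros of $\Phi$ carry labels.*

At a zero we have $a=\frac12$ and $u=x$.

* If $t\ge0$, then $x\notin\partial P$, the path $\lambda$ starts at $f(x)$, and $\beta(\lambda(1))=\frac12$. So $\lambda(1)\notin Q$, and we take the label $(x,\lambda)$.
* If $t\le0$, then $v=0$ and $\beta(f(x))=\frac12+t<1$. So $f(x)\notin Q$, and we take the label $y_0(x)$.

These labels agree at $t=0$. They are also compatible with labelling every point of $\partial P\times D$ by $y_0(x)$. We obtain a $G$-map $\ell\colon Z\to Y$ over $P$, defined on the compact set $Z=\Phi^{-1}(0)\cup(\partial P\times D)$.

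It remains to normalize. First extend $\ell$ to an invariant open neighbourhood $O$ of $Z$, as follows. The labels and $f$ define a $G$-map

$$(Z\times[0,1])\cup(P\times D\times\{0\})\to N.$$

Embed $N$ in a representation, extend this map by Tietze's theorem, and average over $G$. Near $Z$, the resulting paths can be retracted to $N$ and still end outside $Q$.

By (a), the boundary $\partial(P\times D)$ is disjoint from the compact set of points outside $O$ at which the segment from $\Phi(x,w)$ to $w$ meets $0$. Choose an invariant Urysohn function $\mu$ equal to $1$ on the boundary and $0$ on that set. Then

$$\Psi=(1-\mu)\Phi+\mu w$$

equals $w$ on $\partial(P\times D)$ and has no zeros outside $O$.

Finally, choose an invariant Urysohn function $\eta$ equal to $1$ on $\Psi^{-1}(0)\cup(\partial P\times D)$ and $0$ outside $O$. Put $\phi=\Psi/\max(\eta,|\Psi|)$. Then $\phi=w$ on $\partial(P\times D)$ and $\{|\phi|<1\}\subset O$. So $\phi$ and the restriction of $\ell$ form a $W$-solution. ∎

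## 4. From a multivalued solution to a solution

**Proposition 3.** *If a $W$-solution exists and (1) and (2) hold, then a solution exists. If $G$ acts trivially on $W$, then (2) is not needed.*

For a space $F$, consider the join of $S$ and $F$,

$$J_WF=S\cup(\operatorname{int}D\times F).$$

Its points are pairs $(w,y)\in D\times F$, with the label $y$ forgotten when $|w|=1$. We use Milnor's topology: a map into $J_WF$ is continuous if and only if its coordinate $w$ is continuous and its coordinate $y$ is continuous where defined. The identity map from the quotient topology to this one is a homotopy equivalence rel $S$, with inverse $(w,y)\mapsto(w/\max(\frac12,|w|),y)$.

Let $\Lambda_WF$ be the space of maps $D\to J_WF$ that are the identity on $S$. Groups act on it by conjugation. There is an embedding

$$\iota\colon F\to\Lambda_WF,\qquad \iota(y)(w)=(w,y).$$

**Lemma 4.** *Let $H\le G$, let $F$ be an $H$-space with $F^H$ $m$-connected, and let $0\le k\le2m+1$. Suppose that $F^K$ is $k$-connected for all $K\subsetneq H$, or that $H$ acts trivially on $W$. Then $\iota\colon F^H\to(\Lambda_WF)^H$ is $k$-connected.*

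*Proof.* First let $H$ be trivial, and put $n=\dim W$. Up to homotopy, $J_WF$ is the $n$-fold unreduced suspension of $F$. The space $\Lambda_WF$ is a fibre of the fibration $\operatorname{Map}(D,J_WF)\to\operatorname{Map}(S,J_WF)$. Both constructions therefore preserve weak equivalences, so we may take $F$ to be a CW complex and use the quotient topology.

Collapsing the disc $D\times\{y\}$, for a vertex $y$, gives a homotopy equivalence $J_WF\to\Sigma^nF$ that sends $S$ to the base point. It induces a weak equivalence $\Lambda_WF\to\Omega^n\Sigma^nF$ that turns $\iota$ into the Freudenthal map. Hence

$$\iota\text{ is $(2m+1)$-connected},\qquad J_WF\text{ is $(m+\dim W)$-connected}. \tag{4}$$

For general $H$, restriction to fixed points gives a map

$$\rho\colon(\Lambda_WF)^H\to\Lambda_{W^H}(F^H).$$

By (4), $\rho\iota$ is $k$-connected. It thus suffices to show that $\rho$ is injective on $\pi_i$ for $i\le k$.

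Take a map $\partial\Delta^{i+1}\to(\Lambda_WF)^H$ whose composite with $\rho$ extends over the simplex $\Delta^{i+1}$. These data give an $H$-map

$$(\partial\Delta^{i+1}\times D)\cup\bigl(\Delta^{i+1}\times(S\cup D^H)\bigr)\to J_WF,$$

which we must extend over $\Delta^{i+1}\times D$. If $H$ acts trivially on $W$, there is nothing to do. Otherwise each remaining cell has the form $H/K\times\Delta^j$, with $K\subsetneq H$ and $j\le i+1+\dim W^K$. The obstruction to extending over it lies in $\pi_{j-1}$ of

$$(J_WF)^K=J_{W^K}(F^K).$$

By (4) this space is $(k+\dim W^K)$-connected, so the obstruction vanishes. ∎

*Proof of Proposition 3.* Put

$$\widetilde Y=\{(x,\gamma)\in P\times\Lambda_WY:\ \gamma\in\Lambda_WY_x\},$$

and regard $Y$ as a subspace by means of $\iota$. A $W$-solution is exactly a $G$-section $\sigma\colon P\to\widetilde Y$ equal to $y_0$ on $\partial P$.

Each projection $\widetilde Y^H\to P^H$ is a fibration. Indeed, a lift of a map $b\colon X\to P^H$ consists of an $H$-map $\phi\colon X\times D\to D$, equal to the projection on $X\times S$, and an $H$-map $\ell\colon\{|\phi|<1\}\to Y$ covering $b$. To lift a homotopy of $b$, keep $\phi$ fixed and apply the homotopy lifting property of $\pi$ to $\ell$.

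Give $(P,\partial P)$ a finite $G$-CW structure. Consider a cell $G/H\times\Delta^k$, and an interior point $x$ of $\{H\}\times\Delta^k$. Then $G_x=H$ and $k\le p^H(x)$.

For $K\le H$, the space $Y_x^K$ is the homotopy fibre of $N^K-Q^K\to N^K$ at $f(x)$. By general position it is $(c_K(x)-2)$-connected. So (1) and (2) give the hypotheses of Lemma 4 for $F=Y_x$ and $m=c_H(x)-2$. If $W$ is trivial, (1) alone does.

Thus the map of fibrations $Y^H\to\widetilde Y^H$ is $k$-connected on the fibres over $x$. It is therefore $k$-connected over the component of $P^H$ containing the cell.

Consequently, if $\sigma$ sends the boundary of the cell into $Y$, it can be deformed on the cell, equivariantly and rel boundary, into $Y$. By induction over the cells and homotopy extension, $\sigma$ is $G$-homotopic rel $\partial P$ to a map $s\colon P\to Y$.

Projecting this homotopy to $P$ gives $\mathrm{id}_P\simeq\pi s$, and hence $f\simeq f\pi s$. The paths $s(x)$ then deform $f\pi s$ into $N-Q$. Both homotopies are equivariant and fixed on $\partial P$. ∎

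Propositions 2 and 3 prove the second assertion of Theorem 1. **The proof of Theorem 1 is complete.**

## 5. Complements

### The cohomological theorem

Let $P$ be closed. The unreduced suspensions $SY_x$, based at their south poles, form a $G$-fibration over $P$. The group $H^0_G(P;\mathcal E(i_Q))$ of [KW2] is the colimit over $n$ of the sets of homotopy classes of equivariant families of based maps $S^n\to\Sigma^nSY_x$, $x\in P$. The Euler class $e_G(f)$ is represented by the poles $S^0\to SY_x$.

**Corollary 5** ([KW2, Theorem A]). *If a solution exists, then $e_G(f)=0$. If $e_G(f)=0$ and (1) holds, then a solution exists.*

*Proof.* We may use unreduced suspensions throughout. The $n$-fold suspension of $S^0\to SY_x$ is then the inclusion $S\subset J_WY_x$ for the trivial representation $W=\mathbb R^{n+1}$. The formula comparing the two topologies on the join also applies fibrewise.

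Thus $e_G(f)=0$ if and only if, for some $n$, these inclusions extend over $D$ continuously and equivariantly in $x$. Such an extension is an $\mathbb R^{n+1}$-solution. A section $s$ of $\pi$ gives the extension $\iota s$. The converse is Proposition 3. ∎

### Compact Lie groups

The quoted facts on smooth actions hold for compact Lie groups, and one can average using Haar measure. The two dimension estimates for cells in Section 4 also remain valid. Nothing else used finiteness. So Theorem 1 holds, with the same proof, for compact Lie groups $G$, with $K$ ranging over closed subgroups.

### Comparison of the invariants

This remark is not used in any proof. For closed $P$, Klein and Williams define their invariant as the Poincaré dual of the Euler class. The Euler class is the image of the unit under the coefficient map $S^0\to SY_x$. Duality is natural in the coefficients and takes the unit to the collapse of $S^V$ onto the normal Thom space of $P$. Their invariant is therefore this collapse followed by the coefficient map. Under their complement formula, and up to sign conventions, that composite is $\kappa_f$.

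## 6. The constant in (1) is sharp

**Proposition 6.** *For trivial $G$ there is an intersection problem of closed manifolds with $\dim P=4$ and $Q$ of codimension $3$ which has no solution, although $\Omega_0(E;\xi)=0$.*

Since $4=2\cdot3-2$, no invariant in this group satisfies Theorem 1 with $-2$ in place of $-3$.

*Proof.* Let $P=\mathbb{CP}^2$. Pull back a nontrivial oriented $3$-plane bundle on $S^4$ along a map of degree $\pm1$. With the right sign, this gives a bundle $\zeta$ with $w_2(\zeta)=0$ and $\langle p_1(\zeta),[P]\rangle<0$. Let $N$ be the sphere bundle of $\zeta\oplus\mathbb R$, let $Q$ be the union of its two polar sections, and let $f$ be one of these sections.

A solution would give a homotopy section, and hence a section, of the bundle $N-Q\to P$. Then $\zeta\cong L\oplus\mathbb R$ for an oriented plane bundle $L$. This is impossible, because $p_1(\zeta)=e(L)^2$ would evaluate nonnegatively on $[\mathbb{CP}^2]$.

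The space $E$ has two components. Each fibres over $P$ with fibre equivalent to $\Omega S^3$, so each is simply connected. The virtual bundle $\xi=\nu_Q-\tau_P$ has rank $-1$. By the Atiyah–Hirzebruch spectral sequence of its Thom spectrum, a component $E'$ contributes to $\Omega_0(E;\xi)$ the cokernel of

$$w_2(\xi)\colon H_2(E';\mathbb Z)\to\mathbb Z/2=\pi_1^s.$$

The sphere $\mathbb{CP}^1\subset P$ lifts to $E'$, because $\Omega S^3$ is simply connected. Since $\nu_Q$ is pulled back from $\zeta$, the value of $w_2(\xi)$ on this lift is $\langle w_2(P),[\mathbb{CP}^1]\rangle=1$. Both cokernels therefore vanish. ∎
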